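\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Short-time existence for the horizontal mean curvature flow]
{Short-time existence for the horizontal mean curvature flow of hypersurfaces with characteristic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

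\begin{abstract}
We determine which smooth closed hypersurfaces of the Heisenberg group $\He^n$ move for a short time as Lipschitz graphs over themselves under the level-set horizontal mean curvature flow. For $n\ge2$ all of them do. For $n=1$ a surface does if and only if it contains no straight characteristic curve running from a negative to a positive characteristic point. No symmetry or convexity is assumed, and the characteristic set may be degenerate. We also prove Lipschitz stability, and smoothness wherever a bracket condition holds. Along a straight characteristic curve, singularities can propagate instantly.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma_0$ be the boundary of a smooth bounded open set in the \emph{Heisenberg group} $\He^n$. We ask whether $\Gamma_0$ can be moved, at least for a short time, by the \emph{horizontal mean curvature flow}, in which the inward horizontal normal velocity equals the horizontal mean curvature $\kappa_H$.

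The level-set method \cite{CGG,ES} supplies a candidate. Take a smooth function $u_0$ that is negative inside $\Gamma_0$, positive outside, constant off a compact set, and has nonzero differential on $\Gamma_0$. Let $u$ be the viscosity solution of
\begin{equation}\label{mcf}
u_t=\tr\left[\Big(I-\frac{\nabla_Hu\otimes\nabla_Hu}{|\nabla_Hu|^2}\Big)(\nabla_H^2u)^\ast\right]\quad\text{in }\He^n\times(0,\infty)
\end{equation}
with $u(\cdot,0)=u_0$, and put $\Gamma_t=\{u(\cdot,t)=0\}$. A priori $\Gamma_t$ is only a compact set, and it might have interior points. In Euclidean space this is excluded for a short time, because parabolic theory gives a smooth solution with which $\Gamma_t$ must agree \cite{ES}. That argument is not available in $\He^n$. The equation is degenerate in a direction tangent to the hypersurface. It is also discontinuous on the \emph{characteristic set}
\[
\mathcal C=\{p\in\Gamma_0:\nabla_Hu_0(p)=0\},
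\]
which is nonempty unless $\Gamma_0$ has Euler characteristic zero.

Solutions of \eqref{mcf} were constructed by Capogna and Citti \cite{CC} and by Dirr, Dragoni and von Renesse \cite{DDR}. Ferrari, Liu and Manfredi \cite{FLM}, whose paper is our starting point, proved well-posedness for axisymmetric data in $\He^1$ and computed the evolution of the Kor\'anyi sphere. A uniqueness theorem without symmetry is given by Baspinar and Citti \cite{BC}. Much less is known about the sets $\Gamma_t$. Graphs over a group, which have no characteristic points, are treated in \cite{CCM2}. Bombardieri, Fogagnolo and Franceschi \cite{BFF} obtain non-fattening flows from strictly mean convex surfaces in $\He^1$ that are either noncharacteristic or axisymmetric. Cesaroni, Novaga and Pozzi \cite{CNP} construct flat flows of sets of finite perimeter. A short-time existence result of Bonk and Capogna was announced in \cite{Ca}; we know neither its hypotheses nor a published proof.

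\subsection{Existence}
The words smooth and Lipschitz always have their Euclidean meaning.

\begin{defi}\label{def lip}
We say that $\Gamma_0$ has a \emph{Lipschitz evolution} if there are $T>0$, a smooth compactly supported vector field $V$ transverse to $\Gamma_0$, with flow $\Phi_s$, and a Lipschitz function $f:\Gamma_0\times[0,T]\to\R$ such that $f(\cdot,0)=0$ and
\[
\Gamma_t=\{\Phi_{f(x,t)}(x):x\in\Gamma_0\}\quad\text{for }0\le t\le T.
\]
\end{defi}

In that case, for a short time, $\Gamma_t$ is a Lipschitz hypersurface isotopic to $\Gamma_0$, and in particular it does not fatten.

A characteristic point is \emph{positive} or \emph{negative} according to the sign of the vertical derivative $Zu_0$, which cannot vanish there. When $n=1$, the field
\[
\Xi=(X_2u_0)X_1-(X_1u_0)X_2
\]
is tangent to $\Gamma_0$ and vanishes on it exactly at the points of $\mathcal C$. Its nonconstant orbits in $\Gamma_0$ are the \emph{characteristic curves}. A \emph{retrograde segment} is a characteristic curve that is a straight segment and runs from a negative characteristic point to a positive one.

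\begin{thm}[Existence theorem]\label{main}
Let $\Gamma_0$ be the boundary of a smooth bounded open set in $\He^n$.
\begin{enumerate}
\item[(i)] If $n\ge2$, then $\Gamma_0$ has a Lipschitz evolution.
\item[(ii)] If $n=1$, then $\Gamma_0$ has a Lipschitz evolution if and only if it contains no retrograde segment.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
In $\He^1$, every real analytic $\Gamma_0$, every smooth convex $\Gamma_0$, and every $\Gamma_0$ with $\kappa_H>0$ off $\mathcal C$ has a Lipschitz evolution. The smooth closed surfaces having one form a $C^2$-open and $C^\infty$-dense set. Some smooth embedded spheres do not have one.
\end{cor}

We do not decide whether a surface with a retrograde segment can fatten instantly.

\subsection{Regularity and stability}
If $n\ge2$, we call every point of $\Gamma_0\setminus\mathcal C$ a point of \emph{finite type}. If $n=1$, we require in addition that $\Xi^k\kappa_H\neq0$ at the point for some $k\ge0$. This is automatic on a closed real analytic surface.

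\begin{thm}[Regularity and stability]\label{reg}
If $\Gamma_0$ has a Lipschitz evolution, then $V$, $T$ and $f$ can be chosen with the following properties.
\begin{enumerate}
\item[(i)] If $x$ is of finite type, then $f$ is smooth in a neighborhood of $(x,0)$ in $\Gamma_0\times[0,T]$.
\item[(ii)] There is $C$ such that, for small $\ep>0$, the evolution of any closed hypersurface contained in the $\ep$-neighborhood of $\Gamma_0$ lies in the $C\ep$-neighborhood of $\Gamma_t$ for $0\le t\le T$.
\end{enumerate}
\end{thm}

At a noncharacteristic point that is not of finite type, $f$ need not even be $C^1$; see Remark \ref{rmk C1}.

\subsection{The method}
We show that $u$ increases at a definite rate along a well chosen field $V$. Near $\mathcal C$, and for $n=1$ also near $\{\kappa_H=0\}$, we take for $V$ a contact vector field. Its flow is an exact or approximate symmetry of \eqref{mcf}, so the comparison principle applies and no analysis of the characteristic points is needed. The use of symmetries to exclude fattening goes back to \cite{BSS}. Transverse contact fields are the subject of Giroux's theory of convex surfaces \cite{Gi,Ma}, where retrograde connections are a classical obstruction. For the flow, only the straight connections matter. We find the field by a duality argument in the spirit of Sullivan \cite{Su}.

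On the rest of $\Gamma_0$ the linearized equation satisfies H\"ormander's condition. For $n\ge2$ the missing direction is a bracket of tangential fields, as for the minimal graphs of \cite{CCM1}. For $n=1$ it is a bracket with the velocity, as for the nonlinear Kolmogorov equation of \cite{CPP}. There we prove a small perturbation result in the sense of Savin \cite{Sa}, using Kusuoka's derivative bounds \cite{K1} and a Nash--Moser iteration \cite{Mo} in place of a Harnack inequality.

Each of these two arguments needs the conclusion of the other. We join them by an induction on scales. For this reason the perturbation result is proved for sets that are Lipschitz graphs only above a given scale.

Section \ref{sec tools} contains the geometric computations, and Section \ref{sec visc} the facts we need about viscosity solutions. The perturbation result is proved in Section \ref{sec approx}. Section \ref{sec exist} gives existence, regularity and stability, and Section \ref{sec seg} treats retrograde segments.

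\section{Tools from calculus in $\He^n$}\label{sec tools}

\subsection{Preliminaries}
Write $p=(p_h,p_v)\in\R^{2n}\times\R$, and let $J(a,b)=(-b,a)$ for $a,b\in\R^n$. The group law, the left-invariant fields and the contact form are
\begin{gather*}
p\cdot q=\big(p_h+q_h,\ p_v+q_v+\tfrac12\langle Jp_h,q_h\rangle\big),\\
Z=\partial_{p_v},\qquad X_i=\partial_{p_i}+\tfrac12(Jp_h)_iZ,\qquad \omega=dp_v-\tfrac12\langle Jp_h,dp_h\rangle .
\end{gather*}
We identify $a\in\R^{2n}$ with the horizontal vector $\sum a_iX_i$. Then $-d\omega(a,b)=\langle Ja,b\rangle$. As usual $\nabla_H\varphi=(X_i\varphi)$, and $(\nabla_H^2\varphi)^\ast$ is the symmetric part of $(X_iX_j\varphi)$. The curves $r\mapsto p\cdot(ra,0)$ are Euclidean lines, so
\begin{equation}\label{hess}
\langle(\nabla_H^2\varphi)^\ast a,a\rangle=\frac{d^2}{dr^2}\Big|_{r=0}\varphi(p\cdot(ra,0))=D^2\varphi[a,a].
\end{equation}
For a unit vector $\nu\in\R^{2n}$ set
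\[
\Delta_\nu\varphi=\tr\big[(I-\nu\otimes\nu)(\nabla^2_H\varphi)^\ast\big].
\]
On a level set of $U$, with $\nu=\nabla_HU/|\nabla_HU|$, we have $\kappa_H=\Delta_\nu U/|\nabla_HU|$. For $n=1$ this is, up to sign, the curvature of the projection of the characteristic curve to $\R^2$. Hence a characteristic curve is straight exactly when $\kappa_H$ vanishes along it.

\subsection{Contact vector fields}
For a smooth function $h$, the flow of
\[
V_h=hZ-J\nabla_Hh
\]
preserves the horizontal distribution, since $\omega([V_h,X_i])=0$ for all $i$. Put
\[
\cS=\mathcal C\quad\text{if }n\ge2,\qquad \cS=\mathcal C\cup\{\kappa_H=0\}\quad\text{if }n=1 .
\]
For $n=1$ this is the zero set of $D^2u_0[\Xi,\Xi]$ in $\Gamma_0$. In both cases $\cS$ is compact, and all other points of $\Gamma_0$ are of finite type.

\begin{lem}[Transverse contact fields]\label{lem contact}
Let $n=1$. There is a smooth $h$ with $V_hu_0>0$ on $\cS$ if and only if $\Gamma_0$ contains no retrograde segment.
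\end{lem}

\begin{proof}
Since $\Xi=-J\nabla_Hu_0$, we have $V_hu_0=hZu_0-\Xi h$. Suppose this is positive on the closure of a retrograde segment. Then $h<0$ at its initial point, $h>0$ at its final point, and $\Xi h<0$ at each zero of $h$ in between. This is impossible.

Conversely, suppose that no $h$ exists. The functions $V_hu_0|_{\cS}$ form a linear subspace of $C(\cS)$ that misses the open cone of positive functions. By the Hahn--Banach theorem there is a probability measure $\mu$ on $\cS$ with
\[
\int(hZu_0-\Xi h)\,d\mu=0\quad\text{for all }h\in C^\infty(\Gamma_0).
\]
Let $\varphi_s$ be the flow of $\Xi$ on $\Gamma_0$, and put
\[
h_s=\exp\Big(-\int_0^sZu_0\circ\varphi_r\,dr\Big)\,h\circ\varphi_s .
\]
Then $\partial_sh_s=\Xi h_s-h_sZu_0$, so $\int h_s\,d\mu$ is independent of $s\in\R$.

First take $h\ge0$ with zero set $\cS$. It follows that the orbit of every point of $\operatorname{supp}\mu$ stays in $\cS$. Such an orbit is a point or a bounded straight segment, so it converges to characteristic points as $s\to\pm\infty$. Now take $h=1$. If the forward limit is negative, then $h_s\to\infty$ as $s\to+\infty$. If the backward limit is positive, then $h_s\to\infty$ as $s\to-\infty$. By Fatou's lemma both events are $\mu$-null. Thus $\mu$-almost every orbit is a retrograde segment.
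\end{proof}

\subsection{The equation for graphs}\label{sec graph}
Let $V$ be a smooth compactly supported field with $Vu_0>0$ on $\Gamma_0$. We use the coordinates $(x,s)\mapsto\Phi_s(x)$ on a collar of $\Gamma_0$. Fix a noncharacteristic point of $\Gamma_0$, and local coordinates $x\in\R^{2n}$ centered there. For functions of $(x,t)$, the symbol $D$ denotes differentiation in $x$.

For smooth $f(x,t)$ with $|x|$, $|f|$, $|Df|$ small, put $U=s-f$ and
\[
\cN(f)=(-U_t+\Delta_\nu U)\big|_{s=f},\qquad\nu=\nabla_HU/|\nabla_HU|.
\]
The graph of $f$ moves by horizontal mean curvature exactly when $\cN(f)=0$. Choose an orthonormal basis $\tau_1,\dots,\tau_{2n-1}$ of $\nu^\perp$ depending smoothly on $\nu$. The $\tau_i$ are tangent to the graph. We let $\tau_i$ and $\nu$ act on functions of $(x,t)$ through their $x$-components.

\begin{lem}[Linearization]\label{lem lin}
The linearization of $\cN$ at $\phi$ has the form
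\[
L_\phi=Y-\sum_i\tau_i^2+a_0,\qquad Y=\partial_t-\kappa_H\nu+\sum_ia_i\tau_i ,
\]
where $\nu,\tau_i,\kappa_H$ belong to the graph of $\phi$, and $a_0,a_i$ are smooth functions of $(x,\phi,D\phi,D^2\phi)$. Suppose $|\psi|+|D\psi|$ is small, and put $\rho=|\psi|+\sum|\tau_i\psi|$. Then
\begin{multline}\label{remainder}
|\cN(\phi+\psi)-\cN(\phi)-L_\phi\psi|\\
\le C\rho\Big(|\psi|+|D\psi|+\sum_i|D(\tau_i\psi)|\Big)+C\rho^2|D^2\psi|,
\end{multline}
where $C$ depends on a bound for $D^2\phi$.
\end{lem}

\begin{proof}
In coordinates,
\[
\cN(f)=f_t-\sum_iD^2f[\tau_i,\tau_i]+b_0+b\cdot Df,
\]
where $\tau_i,b_0,b$ are smooth functions of $e=(x,f,\nu)$ alone. When $\phi$ is replaced by $\phi+\psi$, the increment of $e$ is a smooth function of $(\psi,D\psi)$. It vanishes on the linear subspace $\{\rho=0\}$, because there the point is unchanged and $\nabla_H\psi$ is parallel to $\nu$. So the increment is a linear function of $(\psi,\tau_i\psi)$ plus $O(\rho(|\psi|+|D\psi|))$. Expanding, and using $D^2\psi[\tau_i,\cdot]=D(\tau_i\psi)+O(|D\psi|)$, we get \eqref{remainder}.

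The same expansion shows that $L_\phi\psi=\psi_t-\Delta_\nu\psi$ up to a combination of $\psi$ and the $\tau_i\psi$. Finally, viewing $\tau_i$ and $\nu$ as $\R^{2n}$-valued functions on the graph, we have
\[
\sum\tau_i^2\psi=\Delta_\nu\psi+\Big\langle\sum\tau_i(\tau_i),\nabla_H\psi\Big\rangle,
\]
and $\langle\sum\tau_i(\tau_i),\nu\rangle=-\sum\langle\tau_i,\tau_i(\nu)\rangle=-\kappa_H$.
\end{proof}

What matters in \eqref{remainder} is the factor $\rho$, which contains only derivatives in the diffusive directions.

By Borel's lemma there is $\phi^c(x,t)$, smooth in $(x,t,c)$ near the origin, such that $\phi^c(\cdot,0)=c$ and $\cN(\phi^c)$ vanishes to infinite order at $t=0$.

\begin{lem}[Bracket condition]\label{lem bracket}
Suppose $x=0$ is of finite type. For $\phi=\phi^0$, the fields $\tau_i$ together with the iterated brackets of $Y,\tau_1,\dots,\tau_{2n-1}$ span $\R^{2n}$ at $(0,0)$.
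\end{lem}

\begin{proof}
Let $\iota(x,t)=(x,\phi(x,t))$ and $\tilde\omega=\iota^\ast\omega$. In $\R^{2n}$, the kernel of $\tilde\omega$ is spanned by the $\tau_i$. Moreover
\[
d\iota(Y)=-\kappa_H\nu+\sum a_i\tau_i+\cN(\phi)\,\partial_s,
\]
since both sides have the same $x$-component and $dU$ takes the value $-U_t$ on both. Thus $\tilde\omega(Y)$ vanishes to infinite order at $t=0$.

At $t=0$ we have $\tilde\omega([\tau_i,\tau_j])=\langle J\tau_i,\tau_j\rangle$. If $n\geq2$, this is nonzero for some $i,j$. If $n=1$, put $\ell_k=\tilde\omega(\operatorname{ad}_{\tau_1}^{k+1}Y)$ at $t=0$. Then $\ell_0=\langle J\tau_1,-\kappa_H\nu\rangle=\pm\kappa_H$. On $\R^2$ the form $d\tilde\omega(\tau_1,\cdot)$ is a multiple of $\tilde\omega$, so $\ell_{k+1}-\tau_1\ell_k$ is a smooth multiple of $\ell_k$. Hence $\ell_k(0)\ne0$ for the first $k$ with $\tau_1^k\kappa_H(0)\neq0$.
\end{proof}

\section{Viscosity solutions}\label{sec visc}

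\subsection{Definition and comparison}
We use the definition by semicontinuous envelopes, as in \cite{FLM}.

\begin{defi}
An upper semicontinuous function $u$ is a \emph{subsolution} of \eqref{mcf} if, whenever $\varphi$ is smooth and $u-\varphi$ has a local maximum at a point, there is a unit vector $\nu$ such that $\nabla_H\varphi\in\R\nu$ and $\varphi_t\le\Delta_\nu\varphi$ at that point. A function $v$ is a \emph{supersolution} if $-v$ is a subsolution. A \emph{solution} is both.
\end{defi}

As usual, the inequality also holds at a maximum relative to earlier times only. If $\theta$ is continuous and nondecreasing, then $\theta\circ u$ is a subsolution or supersolution whenever $u$ is. By stability, if $u$ is a solution, the indicator of $\{u\ge c\}$ is a subsolution and that of $\{u>c\}$ is a supersolution. See \cite{CGG,G} for these facts.

The comparison theorem of \cite{BC} is stated for continuous solutions on the whole group. We need a local version for semicontinuous functions, so we include a proof.

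\begin{prop}[Local comparison]\label{comp}
Let $\Omega\subset\He^n$ be bounded and open. Let $u$ and $-v$ be bounded and upper semicontinuous on $\ol\Omega\times[0,T)$, and subsolutions in $\Omega\times(0,T)$. If $u\le v$ on the parabolic boundary, then $u\le v$.
\end{prop}

\begin{proof}
Otherwise $\sup(u-v-\sigma/(T-t))>0$ for some $\sigma>0$. Fix $0<\delta<\sigma/(18T^2)$. Write $q^{-1}\cdot p=(\xi,\zeta)$ and set
\[
\Psi(p,q)=g(|\xi|^2)+\zeta^2/\ep,\qquad g(r)=\delta r\log(1+r/\eta).
\]
Then $g'(0)=0$, $g''>0$ and $rg''(r)\le\delta$. Choose $\eta=\eta(\ep)$ so small that $g(\delta\ep)>\sup u-\inf v$. At a maximum point of
\[
u(p,t)-v(q,t)-\Psi(p,q)-\sigma/(T-t)
\]
we then have $|\xi|^2\le\delta\ep$ and $\zeta^2\le C\ep$. By semicontinuity, this point is interior for small $\ep$.

Put $A=2g'(|\xi|^2)$ and $B=\zeta/\ep$. Replacing $p,q$ by $p\cdot(ra,0)$, $q\cdot(rb,0)$ changes $(\xi,\zeta)$ into
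\[
\big(\xi+r(a-b),\ \zeta+\tfrac r2\langle J\xi,a+b\rangle-\tfrac{r^2}2\langle Jb,a\rangle\big).
\]
Hence $\nabla_H^p\Psi=A\xi+BJ\xi$ and $-\nabla_H^q\Psi=A\xi-BJ\xi$. The second derivative of $\Psi$ at $r=0$ is
\[
Q(a,b)=A|a-b|^2-2B\langle Jb,a\rangle+4g''\langle\xi,a-b\rangle^2+\frac1{2\ep}\langle J\xi,a+b\rangle^2 .
\]
Let $\ep'>0$. By the Crandall--Ishii lemma \cite[Theorem 8.3]{CIL} and \eqref{hess}, there are limiting jets of $u$ and $v$ with the above horizontal gradients, time components $b_1,b_2$, and Hessians $\mathcal X,\mathcal Y$ such that
\[
b_1-b_2\ge\sigma/T^2,\qquad\mathcal X[a,a]-\mathcal Y[b,b]\le Q(a,b)+\ep'(|a|^2+|b|^2).
\]

\noindent\textbf{Case A:} $\xi=0$. Then $Q(a,0)=Q(0,b)=0$, so the viscosity inequalities give $b_1-b_2\le4n\ep'$.

\noindent\textbf{Case B:} $\xi\ne0$. Write $e=\xi/|\xi|$ and $(A,B)=R(\cos\vartheta,\sin\vartheta)$ with $R>0$. The two unit normals are $\nu_\pm=\cos\vartheta\,e\pm\sin\vartheta\,Je$. If $a$ is orthogonal to $e$ and $Je$, then $Q(a,a)=0$. For the remaining tangent directions $a=J\nu_+$ and $b=J\nu_-$ we have
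\[
a-b=-2\sin\vartheta\,e,\qquad\langle Jb,a\rangle=2\sin\vartheta\cos\vartheta .
\]
The first two terms of $Q(a,b)$ therefore cancel, and $Q(a,b)\le16\delta+2\delta$. The viscosity inequalities give $b_1-b_2\le18\delta+4n\ep'$.

For small $\ep'$, both cases contradict the choice of $\delta$.
\end{proof}

\subsection{The level-set solution}
The functions $u_0\mp Ct$ are a subsolution and a supersolution. By \eqref{hess}, every continuous nondecreasing function of the Euclidean norm is a subsolution. With these barriers, Perron's method and Proposition \ref{comp} give a unique solution $u$ with datum $u_0$ that is constant outside a fixed ball. Comparing $u$ with its left translates and its time translates shows that $u$ is Lipschitz in $(p,t)$. As in \cite{ES,G}, comparison and relabeling show that $\Gamma_t$ depends only on $\Gamma_0$, and that inclusions between zero sets are preserved.

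\begin{lem}[Contact flows are approximate symmetries]\label{lem sym}
Let $V$ be a smooth compactly supported field that equals $V_h$ on an open set $O$. If $n\ge2$, assume that $h$ is locally constant on $O$. There is $C$ such that, for $0<\sigma\le1$, the function $u(\Phi_\sigma(p),t)+C\sigma t$ is a supersolution over any open set whose points stay in $O$ under $\Phi_s$ for $0\le s\le\sigma$.
\end{lem}

\begin{proof}
For $n\ge2$, the map $\Phi_\sigma$ is locally a left translation. Let $n=1$, and let $\varphi$ touch $u\circ\Phi_\sigma$ from below at $(p,t)$. Since $u$ is Lipschitz, $|D\varphi|+|\varphi_t|\le C$ there. The function $\psi=\varphi\circ\Phi_{-\sigma}$ touches $u$ from below. So there is a unit horizontal vector $\tau'$ at $\Phi_\sigma(p)$ with $D\psi\cdot\tau'=0$ and $\psi_t\ge D^2\psi[\tau',\tau']$.

The vector $\tau=d\Phi_{-\sigma}(\tau')$ is horizontal, with $|\tau|=1+O(\sigma)$ and $D\varphi\cdot\tau=0$. As $D^2\Phi_{-\sigma}=O(\sigma)$, we obtain $\varphi_t\ge D^2\varphi[\tau,\tau]-C\sigma$. Divide by $|\tau|^2$ and use the bound on $\varphi_t$. This gives $\varphi_t\ge\Delta_\nu\varphi-C\sigma$ for $\nu=J\tau/|\tau|$.
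\end{proof}

\section{Approximation by smooth graphs}\label{sec approx}

Fix $V$ and the collar coordinates as in Section \ref{sec graph}. We may choose $u_0=s$ for $|s|\le2s_0$ and $|u_0|>2s_0$ elsewhere, with $s_0$ small. Let $K$ be a Lipschitz constant of $u$ in $(x,s,t)$, so that $|u-s|\le Kt$ in the collar. For small $|c|$ and $t$, define
\[
\ol f_c(x,t)=\max\{s:u(x,s,t)\le c\},\qquad\ul f_c(x,t)=\min\{s:u(x,s,t)\ge c\}.
\]
Then $c-Kt\le\ul f_c\le\ol f_c\le c+Kt$, and $\{u=c\}$ lies between the two graphs. The functions $\ol f_c$ and $-\ul f_c$ are upper semicontinuous.

Now work in a chart centered at a point of finite type. Testing the indicators of $\{u>c\}$ and $\{u\ge c\}$ with $s-\phi$ shows that, at positive times,
\begin{equation}\label{touch}
\begin{aligned}
&\cN(\phi)\le0\ \text{ where $\phi$ touches $\ol f_c$ from above},\\
&\cN(\phi)\ge0\ \text{ where $\phi$ touches $\ul f_c$ from below}.
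\end{aligned}
\end{equation}
Write $B_r$ for the ball $\{|x|<r\}$. After dilating the chart, we may assume that $\cN(\phi^0)$ is defined near $\ol B_4\times[-t_0,t_0]$ for some $t_0\le1$, and that the conclusion of Lemma \ref{lem bracket} holds there. We extend the $\phi^c$ to a smooth family in $C_b^\infty(\R^{2n+1})$, the space of functions that are bounded together with all their derivatives.

\subsection{Linear estimates}
We use the following theorem of Kusuoka \cite[Theorem 2]{K1}, which extends estimates of Kusuoka and Stroock \cite{KS}; see also \cite{K2}.

\begin{thm}[Kusuoka]\label{kus}
Let $W_0,\dots,W_l$ be vector fields and $a$ a function on a Euclidean space, all of class $C_b^\infty$. Let $\mathcal B$ consist of $W_1,\dots,W_l$ and all iterated brackets of $W_0,\dots,W_l$. Assume that $\mathcal B$ lies in the $C_b^\infty$-span of finitely many of its elements. Then the semigroup $P_r$ generated by $\sum_{i\ge1}W_i^2+W_0+a$ satisfies, for any $E_1,\dots,E_k\in\mathcal B$,
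\[
\|E_1\cdots E_kP_rg\|_\infty\le Cr^{-(|E_1|+\dots+|E_k|)/2}\|g\|_\infty,\qquad0<r\le1 .
\]
Here $|E|$ is the length of the bracket, with $W_0$ counted twice.
\end{thm}

Take a cutoff $0\le\chi\le1$ with $\{\chi=1\}=\ol B_4\times[-t_0,t_0]$, supported near this set. Extend $L_\phi$ to all $(x,t)$ as
\[
\partial_t+\chi(Y-\partial_t)-\sum_i(\chi\tau_i)^2-\sum_j\big((1-\chi)\partial_{x_j}\big)^2+\chi a_0 .
\]
We keep the notation $L_\phi$, and write $\tau_i$ for $\chi\tau_i$.

Let $T\le t_0$. Denote by $\|\cdot\|_i$ the $C^i$ norm in $(x,t)$ on $\R^{2n}\times(-\infty,T]$. Let $\cF$ be the space of $C_b^\infty$ functions on this set that vanish for $t\le0$. For $g\in\cF$, let $Gg\in\cF$ be the solution of $L_\phi Gg=g$.

\begin{lem}\label{lem est}
There are $m\ge10$, $N\ge2$, $\alpha\in(0,1)$ and $\ep_\ast>0$ such that the following hold for all $\phi\in C_b^\infty$ with $\|\phi-\phi^0\|_m\le\ep_\ast$ and all $g\in\cF$. The constants are independent of $\phi$, $g$ and $T$.
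\begin{enumerate}
\item[(a)] Let $\Lambda\ge1$ and $0\le q\in C_b^\infty$. Suppose that, for all $i$, $\|\phi\|_{3+i}\le K_i\Lambda^i$ and $\|g\|_i\le K_iA\Lambda^i$. Suppose also that the derivatives of $q$ of order $i\ge1$ are bounded by $K_i\Lambda^i$. Then the solution $\psi\in\cF$ of $(L_\phi+q)\psi=g$ satisfies $\|\psi\|_i\le C_iA\Lambda^i$, where $C_i$ depends on $K_0,\dots,K_i$.
\item[(b)] For every $t\le T$, $\ \|Gg(\cdot,t)\|_{C^\alpha}+\sum_i\|\tau_iGg(\cdot,t)\|_{C^\alpha}\le C\|g\|_0$.
\item[(c)] If $0<d<1\le r$ and $g=0$ for $x\in B_{r+d}$, then
\[
\|Gg\|_{C^4(B_r\times[0,T])}\le Cd^{-N}\|g\|_0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\mathbf X_r$ be the space-time diffusion with generator $\chi a_0-L_\phi$, started at $(x,t)$. Its time component is $t-r$. The Feynman--Kac formula reads
\[
\psi(x,t)=\mathbb E\int_0^1\exp\Big(-\int_0^r(\chi a_0+q)(\mathbf X_{r'})\,dr'\Big)\,g(\mathbf X_r)\,dr .
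\]
The derivatives of order $i\ge1$ of the coefficients of the It\^o equation, and of $\chi a_0$, are $O(\Lambda^{i-1})$. By Gronwall's inequality and induction, so are all $L^p$ norms of the $i$th derivatives of $\mathbf X_r$ in $(x,t)$. Differentiating the formula, and using $q\ge0$, gives (a).

For the other two parts, let $P_{t',t}$ be the evolution operator of $L_\phi$. We may extend $\phi-\phi^0$ to $t>T$ as a $C_b^\infty$ function with comparable $C^m$ norm. If $m$ is large and $\ep_\ast$ small, then by Lemma \ref{lem bracket} and compactness finitely many elements of $\mathcal B$ span $\R^{2n}$ uniformly. No element of $\mathcal B$ has a $\partial_t$-component. So Theorem \ref{kus} applies in the variables $(x,t)$. For $0\le t'<t\le T$ it gives
\begin{equation}\label{kus2}
\|\tau_iP_{t',t}g\|_\infty\le C(t-t')^{-1/2}\|g\|_\infty,\qquad
\|P_{t',t}g\|_{C^9}\le C(t-t')^{-N'}\|g\|_\infty .
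\end{equation}
The constant $C$ is uniform in $\phi$ for suitable $m$ and $\ep_\ast$. Indeed, otherwise there are $w_k\in C_b^\infty$ with $\|w_k\|_{C^k}\le1/k$ such that the best constants for $\phi^0+w_k$ tend to infinity. Take $\beta\in C_c^\infty(-\frac12,\frac12)$ with $\beta(0)=1$. The function $\phi^0+\sum_{k\ge k_0}\beta(y-k)w_k$ is $C_b^\infty$ in $(x,t,y)$. For large $k_0$, Theorem \ref{kus} applies with $y$ as an additional variable in which nothing is differentiated. It gives one constant for all $k\ge k_0$, a contradiction.

(b) Interpolation in \eqref{kus2} bounds the $C^\alpha$ norms of $P_{t',t}g$ and $\tau_iP_{t',t}g$ by $C(t-t')^{-1/2-\alpha N'}\|g\|_\infty$. Take $\alpha=1/(4N')$ and integrate, using $Gg(\cdot,t)=\int_0^tP_{t',t}g(\cdot,t')\,dt'$.

(c) The moment bounds for $\mathbf X_r$ give $|P_{t',t}g|\le C_k((t-t')/d^2)^k\|g\|_\infty$ on $B_{r+d/2}$, for every $k$. Take $k=8N'$ and interpolate with \eqref{kus2}. We obtain $\|P_{t',t}g\|_{C^8(B_r)}\le Cd^{-N}\|g\|_\infty$. Integrate in $t'$, and use $L_\phi Gg=0$ on $B_r$ for the time derivatives.
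\end{proof}

\subsection{The approximation theorem}
Fix a small $c_1>0$ such that $\|\phi^c-\phi^0\|_m\le\ep_\ast/2$ for $|c|\le c_1$.

\begin{prop}[Approximation of rough graphs]\label{approx}
For every $K_0$ there are $T_1,C_0>0$ with the following property. Let $|c|\le c_1$, $T\le T_1$ and $\eta\ge0$. Suppose that
\begin{equation}\label{rough}
\ol f_c(x,t)-\ul f_c(x',t')\le K_0(|x-x'|+|t-t'|+\eta)\quad\text{on }B_4\times[0,T].
\end{equation}
Then there is a smooth $\phi$ with $\phi(\cdot,0)=c$, $\|\phi-\phi^0\|_m\le\ep_\ast$ and
\[
|\ol f_c-\phi|+|\ul f_c-\phi|+|\cN(\phi)|\le C_0\eta\quad\text{on }\ol B_2\times[0,T].
\]
In particular, if $\eta=0$, then $\ol f_c=\ul f_c$ is smooth there.
\end{prop}

\begin{proof}
Fix an integer $M\ge\max\{2m+1,16/\alpha\}$. Put
\[
r_k=2+2^{-k},\qquad d_k=2^{-k}/10,\qquad Q_k=\ol B_{r_k}\times[0,T].
\]
Given a large $\Lambda_0$ and integers $2M=j_0\le j_1\le\cdots$ tending to infinity, define
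\[
\Lambda_{k+1}=\Lambda_k^{1+1/j_k},\qquad\ep_0=\Lambda_0^{-M},\qquad\ep_{k+1}=\ep_k\Lambda_k^{-1/2}.
\]
Then $\ep_k\le\Lambda_k^{-M}$. The constants in the $k$th step below may depend on $j_k$, but not otherwise on $k$, nor on $\Lambda_0$, $T$, $c$ or $\eta$. Let $C(j_k)\ge1$ bound the finitely many that are used. We require
\begin{equation}\label{large}
\Lambda_k^{1/2}\ge2C(j_k)\,d_k^{-N}\quad\text{for all }k.
\end{equation}
This can be arranged, since $\Lambda_k$ grows doubly exponentially while $j_k$ is constant: take $\Lambda_0$ large, and increase $j_k$ sufficiently rarely. Note that \eqref{large} implies $\sum\Lambda_k^{-1/2}\le1$.

Starting from $\phi_0=\phi^c$, we construct functions $\phi_k$ such that
\begin{gather}
|\ol f_c-\phi_k|,\ |\ul f_c-\phi_k|,\ |\cN(\phi_k)|\ \le\ep_k\quad\text{on }Q_k,\label{Ak}\\
\phi_{l+1}-\phi_l\in\cF,\qquad\|\phi_{l+1}-\phi_l\|_i\le C_i\ep_l\Lambda_{l+1}^i\quad(l<k,\ i\ge0).\label{Bk}
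\end{gather}
The constants in \eqref{Bk} depend on $i$ only. For $k=0$, \eqref{Ak} holds if $T_1$ is small. Assume both statements for some $k$, and drop the index $k$. Write
\[
L=L_\phi,\qquad R=\cN(\phi),\qquad\delta=\ep/\Lambda .
\]

\noindent\textbf{Step 1. Bounds for $\phi$ and $R$.}
We have $\ep_l\Lambda_{l+1}^m\le\Lambda_l^{-1}$. So \eqref{Bk} gives $\|\phi-\phi^0\|_m\le\ep_\ast$ when $\Lambda_0$ is large, and also $\|\phi\|_{3+i}\le C_i\Lambda^i$. Thus Lemma \ref{lem est} applies.

For $i\ge j$, the numbers $\ep_l\Lambda_l^i$ with $l\le k$ are nondecreasing and at least $1$. Hence
\[
\|\phi\|_i\le C_i\Big(1+\sum_{l<k}\Lambda_l^{1/2}\ep_{l+1}\Lambda_{l+1}^i\Big)\le C_i\ep\Lambda^{i+1}.
\]
The function $R$ vanishes to infinite order at $t=0$, and we extend it by zero to $t<0$. The usual estimate for compositions bounds its $C^i$ norm by $C_i(1+\|\phi\|_{i+2})$. Interpolating with \eqref{Ak}, we get
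\begin{equation}\label{Rest}
\|R\|_{C^i(Q_k)}\le C_i\ep\Lambda^{i+3}\quad\text{for all }i\ge0.
\end{equation}

\noindent\textbf{Step 2. A linear corrector.}
Extend $\ol f_c-\phi$ by zero outside $Q_k$. Mollify it at scale $\delta$, with a nonnegative kernel supported in $\{t>0\}$. This gives $w\in\cF$ with $|w|\le\ep$ and $\|w\|_i\le C_i\ep\delta^{-i}$. By \eqref{rough},
\begin{equation}\label{moll}
|\ol f_c-\phi-w|,\ |\ul f_c-\phi-w|\ \le C\delta+K_0\eta\quad\text{on }\ol B_{r-d}\times[0,T].
\end{equation}
Choose cutoffs $\chi_1,\dots,\chi_4$ in $x$, with values in $[0,1]$ and $i$th derivatives $O(d^{-i})$, as follows:
\[
\begin{array}{ll}
\chi_1=1\text{ on }B_{r-d},\ \chi_1=0\text{ off }B_r;&
\chi_2=0\text{ on }B_{r-3d},\ \chi_2=1\text{ off }B_{r-2d};\\[2pt]
\chi_3=0\text{ on }B_{r-2d},\ \chi_3=1\text{ off }B_{r-d};&
\chi_4=1\text{ on }B_{r-5d},\ \chi_4=0\text{ off }B_{r-4d}.
\end{array}
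\]
Let $\psi\in\cF$ solve
\begin{equation}\label{corr}
L\psi=\Lambda\chi_2(w-\psi)-\chi_1R .
\end{equation}
Fix $\lambda\geq0$, independent of $k$, with $Le^{\lambda t}\ge1$ for $t\ge0$. The maximum principle gives $|\psi|\le e^\lambda\ep$.

Lemma \ref{lem est}(a), with $q=\Lambda\chi_2$ and $\delta^{-1}$ in place of $\Lambda$, gives $\|\psi\|_i\le C_i\Lambda^3\ep\delta^{-i}$. Hence also $\|\tau_l\psi\|_i\le C_i\Lambda^3\ep\delta^{-i-1}$. The right side of \eqref{corr} is $O(\Lambda\ep)$. By Lemma \ref{lem est}(b), so are the spatial $C^\alpha$ norms of $\psi$ and $\tau_l\psi$. Interpolate between these bounds, with $i$ so large that $(i+1)(1-\alpha)/(i-\alpha)\le1-\alpha/2$. With $\rho$ as in Lemma \ref{lem lin}, we find
\begin{equation}\label{gain}
\rho\le C\Lambda^2\delta,\qquad
|D\psi|+\sum_l|D(\tau_l\psi)|+\delta|D^2\psi|\le C\Lambda^4\delta^{\alpha/2}.
\end{equation}
Since $M\alpha\ge16$, we have $\delta^{\alpha/2}\le\Lambda^{-8}$. Therefore $D\psi$ is small, and the right side of \eqref{remainder} is at most $C\Lambda^8\delta^{1+\alpha/2}\le C\delta$.

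\noindent\textbf{Step 3. Comparison with the corrector.}
Put
\[
\psi^+=\psi+(2+e^\lambda)\ep\chi_3+\mu e^{\lambda t},
\]
where $\mu\ge0$ is the least number such that $\phi+\psi^+\ge\ol f_c$ on $\ol B_{r-d}\times[0,T]$. Then $\mu\le C\ep$, so $\psi^+$ also satisfies \eqref{gain}.

If $\mu>0$, there is a contact point, and it is not on the parabolic boundary. At this point $w-\psi\ge\mu-C\delta-K_0\eta$ by \eqref{moll}. Also $|L\chi_3|\le Cd^{-2}\chi_2$. Hence \eqref{touch}, \eqref{remainder} and \eqref{corr} give
\[
0\ge R+L\psi^+-C\delta\ge\Lambda\chi_2\big(\mu-C\delta d^{-2}-K_0\eta\big)+\mu-C\delta .
\]
It follows that $\mu\le C\delta d^{-2}+K_0\eta$. The same argument bounds $\ul f_c$ from below. Since $\ul f_c\le\ol f_c$, we conclude that
\begin{equation}\label{close}
|\ol f_c-\phi-\psi|,\ |\ul f_c-\phi-\psi|\ \le C\delta d^{-2}+e^\lambda K_0\eta\quad\text{on }B_{r-2d}\times[0,T].
\end{equation}

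\noindent\textbf{Step 4. Smoothing.}
Fix a Schwartz function on $\R^{2n+1}$ that is supported in $\{t\ge0\}$, has integral one, and has all higher moments zero. One is obtained by averaging the dilates of a bump function against the weight in \cite[Chapter VI, \S3.2]{St}. Let $S$ be convolution with this kernel at scale $\Lambda_{k+1}^{-1}$. It maps $\cF$ to itself, and
\[
\|Sh\|_i\le C_i\Lambda_{k+1}^i\|h\|_0\quad(i\ge0),\qquad
\|Sh-h\|_2\le C_i\Lambda_{k+1}^{2-i}\|h\|_i\quad(i\ge2).
\]
Put $\phi_{k+1}=\phi+S(\chi_4\psi)$. Then \eqref{Bk} holds for $l=k$.

Write $\psi=\psi'+\psi''$ with $\psi'=G(\Lambda\chi_2(w-\psi))$ and $\psi''=-G(\chi_1R)$. Parts (c) and (a) of Lemma \ref{lem est}, together with \eqref{Rest}, give
\[
\|\chi_4\psi'\|_4\le Cd^{-N-4}\Lambda\ep,\qquad\|\chi_4\psi''\|_i\le C_i\ep\Lambda^{i+3}.
\]
Use the second bound with $i=6j+2$. After replacing $N$ by $N+4$ once and for all in \eqref{large}, we obtain
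\[
\|S(\chi_4\psi)-\chi_4\psi\|_2\le Cd^{-N}\delta.
\]
On $Q_{k+1}$ we have $\chi_4=1$ and $R+L\psi=0$. Moreover $\|S(\chi_4\psi)\|_2^2\le C\ep^2\Lambda^8\le C\delta$. With \eqref{close}, this gives on $Q_{k+1}$
\[
|\cN(\phi_{k+1})|\le Cd^{-N}\delta,\qquad
|\ol f_c-\phi_{k+1}|,\ |\ul f_c-\phi_{k+1}|\ \le Cd^{-N}\delta+e^\lambda K_0\eta .
\]

\noindent\textbf{Step 5. Conclusion.}
By \eqref{large}, $Cd^{-N}\delta\le\ep_{k+1}/2$. If $2e^\lambda K_0\eta\le\ep_{k+1}$, then \eqref{Ak} holds for $k+1$ and we continue. Otherwise $\phi_{k+1}$ is the required function, with $C_0=5e^\lambda K_0$. This happens eventually if $\eta>0$.

If $\eta=0$, the construction never stops. Since $j_k\to\infty$, the sequence $\ep_k\Lambda_k^i$ is eventually decreasing for every $i$. By \eqref{Bk}, the $\phi_k$ then converge in every $C^i$, and their limit is the required function.
\end{proof}

\section{Existence theorem}\label{sec exist}

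In this section either $n\ge2$, or $n=1$ and there is no retrograde segment. We show that $\Gamma_0$ has a Lipschitz evolution with the properties listed in Theorem \ref{reg}.

\subsection{Choice of the vector field}
There is $h$ with $V_hu_0>0$ on $\cS$. For $n=1$ this is Lemma \ref{lem contact}. For $n\ge2$, take $h=\operatorname{sign}Zu_0$ near $\mathcal C$. A partition of unity gives a compactly supported field $V$ with $Vu_0>0$ on $\Gamma_0$ and $V=V_h$ on a small open set $O\supset\cS$.

We use the notation of Section \ref{sec approx} for this field. Choose a neighborhood $\mathcal U$ of $\cS$ in $\Gamma_0$, and $s_0$, so small that $\ol{\mathcal U}\times[-2s_0,2s_0]\subset O$. The compact set $\Gamma_0\setminus\mathcal U$ consists of points of finite type. Cover it by the balls $B_1$ of finitely many charts as in Section \ref{sec approx}. Fix $c_0>0$ such that $2c_0\le s_0/2$ and $2c_0\le c_1$ for each of these charts.

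\subsection{Induction on scales}
Put $A=2K+1$. We say that $(P_\sigma)$ holds if
\[
u(x,s,t)\ge c\quad\Longrightarrow\quad u(x,s+\sigma,t)\ge c+\sigma/4
\]
for all $x\in\Gamma_0$, $|s|\le s_0$, $0\le t\le T$ and $|c|\le c_0+A\sigma$.

\begin{prop}\label{induct}
If $\sigma_0$ and then $T$ are chosen small enough, $(P_\sigma)$ holds for all $\sigma=2^{-k}\sigma_0$, $k\ge0$.
\end{prop}

\begin{proof}
Take $4A\sigma_0\le c_0$ and $4KT\le\sigma_0$. Then $(P_{\sigma_0})$ follows from $|u-s|\le KT$. We assume $(P_{2\sigma})$ and prove $(P_\sigma)$. The constants below do not depend on $\sigma$, $\sigma_0$ or $T$.

\noindent\textbf{Step 1. The level sets are Lipschitz graphs above scale $\sigma$.}
Let $c'\le c''$ have modulus at most $c_0+(A+1)\sigma$. We claim that
\begin{equation}\label{levels}
\ol f_{c''}-\ul f_{c'}\le4(c''-c')+(8K+2)\sigma .
\end{equation}
Fix $(x,t)$. Let $s'=\ul f_{c'}(x,t)$, and let $k$ be the integer part of $(\ol f_{c''}(x,t)-s')/(2\sigma)$. Put $\hat c=c''+2K\sigma$. The Lipschitz bound gives $u(x,s'+2k\sigma,t)\le\hat c$. On the other hand, $(P_{2\sigma})$ applies to all levels in $[c',\hat c]$. Using it $k$ times, we get
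\[
u(x,s'+2k\sigma,t)\ge\min\{c'+k\sigma/2,\ \hat c+\sigma/2\}.
\]
So $k\sigma/2\le\hat c-c'$, which proves \eqref{levels}.

From now on fix $|c|\le c_0+A\sigma$. If $(x,t)$ and $(x',t')$ are at distance $\ell\le c_0/K$, then
\[
\ol f_c(x,t)\le\ol f_{c+K\ell}(x',t'),\qquad\ul f_c(x',t')\ge\ul f_{c-K\ell}(x,t).
\]
Combine \eqref{levels} with the first inequality if $c\le0$, and with the second if $c\ge0$. The result is
\begin{equation}\label{rough2}
\ol f_c(x,t)-\ul f_c(x',t')\le4K\ell+(8K+2)\sigma .
\end{equation}
This is also true for $\ell>c_0/K$, since the left side is at most $2KT$.

\noindent\textbf{Step 2. Improvement away from $\cS$.}
By \eqref{rough2}, Proposition \ref{approx} applies in each chart with $\eta=\sigma$. Let $\phi$ be the resulting function, and let $|c'-c|\le\sigma$. By \eqref{levels}, both $\ol f_{c'}$ and $\ul f_{c'}$ differ from $\phi+c'-c$ by less than $C_1\sigma$ on $\ol B_2\times[0,T]$.

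Take a smooth $\zeta(x)\geq0$ with $\zeta=0$ on $B_1$ and $\zeta=1$ on $\partial B_2$. For $0\le\mu\le C_1\sigma$, consider
\[
\phi^\pm=\phi+c'-c\pm(C_1\sigma\zeta+C_2\sigma t+\mu).
\]
If $\sigma_0$ is small and $C_2T\le1$, then $|\cN(\phi^\pm)\mp C_2\sigma|\le C\sigma$, with $C$ independent of $C_2$. Choose $C_2>C$, and then $T\le1/(8C_2)$. By \eqref{touch}, we can decrease $\mu$ from $C_1\sigma$ to $0$ without any contact for $\mu>0$. Thus
\[
\phi+c'-c-\sigma/8\le\ul f_{c'}\le\ol f_{c'}\le\phi+c'-c+\sigma/8\quad\text{on }B_1\times[0,T].
\]
For $c-\sigma/4\le c'\le c$ it follows that $\ul f_{c'}+\sigma>\ol f_{c'+\sigma/2}$. Hence, for $x\notin\mathcal U$,
\begin{equation}\label{outside}
u(x,s,t)\ge c'\quad\Longrightarrow\quad u(x,s+\sigma,t)>c'+\sigma/2 .
\end{equation}
With $c'=c$, this proves $(P_\sigma)$ for $x\notin\mathcal U$.

\noindent\textbf{Step 3. Comparison near $\cS$.}
Let $\theta(r)=\min\{c,\max\{r,c-\sigma/4\}\}$. By Lemma \ref{lem sym},
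\[
v=\theta\big(u(x,s+\sigma,t)+C\sigma t-\sigma/2\big)
\]
is a supersolution over $\Omega=\mathcal U\times(-s_0,s_0)$. We check that $\theta(u)\le v$ on the parabolic boundary. At $t=0$ this holds because $u_0=s$. At $s=\pm s_0$ both sides equal the same extreme value of $\theta$. For $x\in\partial\mathcal U$ it is trivial if $u\le c-\sigma/4$, and otherwise it is \eqref{outside} with $c'=\theta(u)$.

Proposition \ref{comp} and continuity give $\theta(u)\le v$ on $\ol\Omega\times[0,T]$. If $u(x,s,t)\ge c$, then $v=c$, and so
\[
u(x,s+\sigma,t)\ge c+\sigma/2-C\sigma T\ge c+\sigma/4,
\]
provided $CT\le1/4$. This completes the proof of $(P_\sigma)$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main}, and of Theorem \ref{reg}]
Let $\sigma\to0$ in \eqref{levels} and \eqref{rough2}. For $|c|\le c_0$ we get $\ol f_c=\ul f_c=:f_c$, and $f_c(x,t)$ is Lipschitz in $(x,t,c)$. Since $u$ has no zeros outside the collar, $\Gamma_t$ is the graph of $f=f_0$.

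At any point of finite type, Proposition \ref{approx} now applies with $\eta=0$. This gives Theorem \ref{reg}(i). A hypersurface in the $\ep$-neighborhood of $\Gamma_0$ lies in $\{|u_0|\le C\ep\}$. Its evolution therefore lies in $\{|u|\le C\ep\}$, that is, between the graphs of $f_{-C\ep}$ and $f_{C\ep}$. This gives Theorem \ref{reg}(ii).
\end{proof}

\section{Evolution near a straight characteristic curve}\label{sec seg}

It remains to show that a retrograde segment rules out a Lipschitz evolution. Let $n=1$, and use the coordinates
\[
(x,y,z)=(p_1,\,-p_2,\,p_3-p_1p_2/2).
\]
Then $X_1=\partial_x+y\partial_z$, $X_2=-\partial_y$ and $Z=\partial_z$. The horizontal line through $(x,y,z)$ with slope $m$ is
\begin{equation}\label{line}
r\mapsto(x+r,\ y+mr,\ z+yr+mr^2/2).
\end{equation}
Equation \eqref{mcf} is invariant under $(x,y,z)\mapsto(x,-y,-z)$ and $(x,y,z)\mapsto(-x,y,-z)$. A left translation, a rotation and a dilation bring any horizontal segment to $\ell=[-1,1]\times\{(0,0)\}$. If $\ell\subset\Gamma_0$, then $\Xi=-(\partial_yu_0)\partial_x$ on $\ell$.

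\subsection{Instant propagation of singularities}
In the next statement the inside of $\Gamma_0$ lies, along the open segment, on the side $y>0$. The conclusion is that at a very small scale the two sides are reversed at once.

\begin{prop}[Reversal along a segment]\label{reverse}
Suppose that $\ell\subset\Gamma_0$, that $\partial_yu_0(x,0,0)<0$ for $|x|<1$, and that $(1,0,0)$ is a positive characteristic point. Let $0<x_0<1$ and $\lambda\in\R$. For small $t>0$ there are points $P_t^\pm$ such that
\[
u(P_t^-,t)\le0\le u(P^+_t,t).
\]
As $t\to0$, they tend to $(x_0,0,0)$, and $P_t^+-P_t^-$ is a positive multiple of $(\lambda,1,o(1))$.
\end{prop}

\begin{proof}
We construct a thin moving wedge inside $\{u\le0\}$, whose edge is a horizontal curve.

Choose $a\in(-1,0)$ with $(1+a)/2<x_0$. On $\ell'=[a,1]\times\{(0,0)\}$ we have $\partial_yu_0\le0$, with equality only at the endpoint where $\partial_zu_0>0$. So there are $k,\beta_0>0$ such that
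\begin{equation}\label{inward}
(b\,\partial_y-\partial_z)u_0<0\quad\text{near $\ell'$, whenever }|b-2k|\le\beta_0 .
\end{equation}
Let $I=[a-\delta,1+\delta]$, with $\delta>0$ small.

\noindent\textbf{Step 1. The edge.}
Let $g(x,t)$ solve $g_t=g_{xx}$ with $g(x,0)=x_+^4$. For $t>0$ and $j=0,1$,
\[
0<\partial_x^jg\le C(x_++\sqrt t)\,\partial_x^{j+1}g .
\]
Indeed, $\partial_x^jg$ is a constant multiple of $t^{-1/2}\int_0^\infty r^{4-j}e^{-(x-r)^2/4t}dr$. For $x\ge0$ this is comparable to $(x+\sqrt t)^{4-j}$, and the ratio $\partial_x^jg/\partial_x^{j+1}g$ is increasing in $x$. Put
\[
H=g(x-1,t)+g(a-x,t),\qquad w=-e^{kx}H,\qquad\gamma(x,t)=(x,w_x,w).
\]
The curves $\gamma(\cdot,t)$ are horizontal. On $I$, for small $t>0$, we have $H+|H_x|\le C(\delta+\sqrt t)H_{xx}$. Also
\[
w_t=-e^{kx}H_{xx}<0,\qquad w_{xt}-w_{xxx}=e^{kx}(2kH_{xx}+3k^2H_x+k^3H).
\]
Moreover $|w_{xxx}|\le C$ and $|w_{xx}|\le C|w_t|\le C(\delta+\sqrt t)$. Hence
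\begin{equation}\label{defect}
E:=w_{xt}-\frac{w_{xxx}}{1+w_{xx}^2}=\big(2k+O(\delta+\sqrt t)\big)|w_t| .
\end{equation}

\noindent\textbf{Step 2. The wedge is a barrier.}
Let $\beta(t)=\beta_0-C_1t$ and $b^\pm=2k\pm\beta$. Define
\[
F^\pm=w_x+b^\pm(w-z),\qquad W=\{(x,y,z,t):z\le w,\ F^-\le y\le F^+\}.
\]
We take $C_1$ large. We then take $\delta$ and $T$ so small that, for $t\le T$, $\beta\ge\beta_0/2$ and the error term $O(\delta+\sqrt t)$ in \eqref{defect} is less than $\beta_0/2$ in modulus.

We claim that the indicator of the complement of $W$ is a supersolution for $x\in\operatorname{int}I$, $|z|<1$ and $0<t<T$. It is enough to consider a smooth $\varphi$ whose restriction to $W$ has a local maximum at a point of $\partial W$.

\emph{Case A: the point lies on a face $y=F^\pm$, with $z<w$.} Put $U=\pm(y-F^\pm)$ and $X=\partial_x+F^\pm\partial_z$. By \eqref{line}, on the face,
\[
U_t-\Delta_\nu U=\mp\Big(F^\pm_t-\frac{X^2F^\pm}{1+(XF^\pm)^2}\Big).
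\]
Since $X(w-z)=-b^\pm(w-z)$, we have $XF^\pm=w_{xx}+O(w-z)$ and $X^2F^\pm=w_{xxx}+O(w-z)$. Therefore
\[
U_t-\Delta_\nu U=\beta|w_t|\mp(E-2k|w_t|)+(C_1+O(1))(w-z)\ge0 .
\]
At the maximum point, the space-time gradient of $\varphi$ is $\mu$ times that of $U$ for some $\mu\ge0$, and $\Delta_\nu\varphi\le\mu\Delta_\nu U$. Hence $\varphi_t\ge\Delta_\nu\varphi$.

\emph{Case B: the point lies on the edge.} Then $\varphi(\gamma(x,t),t)$ has a local maximum. So $\nabla_H\varphi\in\R\nu$, where $\nu$ is a unit horizontal vector orthogonal to $\gamma_x$. Comparing $\gamma_{xx}$ with \eqref{line}, we also get
\[
\varphi_t+w_{xt}\varphi_y+w_t\varphi_z=0,\qquad(1+w_{xx}^2)\Delta_\nu\varphi+w_{xxx}\varphi_y\le0 .
\]
Thus $\varphi_t-\Delta_\nu\varphi\ge-(E\varphi_y+w_t\varphi_z)$. This is nonnegative, because by \eqref{defect} the vector $(0,E,w_t)$ points into $W$. The claim is proved.

\noindent\textbf{Step 3. The wedge lies in $\{u\le0\}$.}
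For $a\le x\le1$ we have $\gamma(x,0)\in\ell$. We check that $u_0(\gamma(x,0))<0$ for the other $x\in I$, if $\delta$ is small.

For $x=a-r$ we have $w=O(r^4)$ and $w_x=4e^{kx}r^3+O(r^4)$, and the inequality follows from $\partial_yu_0<0$. Now let $x=1+r$. Then $u_0(x,0,0)$ vanishes to infinite order at $r=0$. Also $\partial_yu_0(x,0,0)\ge-Cr^2$, because this function is negative just to the left of $1$ and vanishes at $1$. Since $-Cr^3\le w_x<0$, we get
\[
u_0(\gamma(x,0))\le-e^k\,\partial_zu_0(1,0,0)\,r^4+Cr^5<0 .
\]

Let $\Omega=\operatorname{int}I\times(-1,1)\times(-r_0,r_0)$, where first $r_0$ and then $\delta$ are small. Write $W_t$ for the time slices of $W$. By \eqref{inward}, $u_0$ decreases strictly along the rays of $W_0\cap\ol\Omega$ that issue from the edge. So $u_0\le0$ on $W_0\cap\ol\Omega$, and $u_0<0$ on the compact set $W_0\cap\partial\Omega$. By continuity, $u(\cdot,t)\le0$ on $W_t\cap\partial\Omega$ for small $t$. Apply Proposition \ref{comp} to $u$ and a large multiple of the indicator from Step 2. It gives $u(\gamma(x,t),t)\le0$ for $x\in I$ and small $t$.

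The solution $-u(x,-y,-z,t)$ satisfies the same hypotheses, with the same $a$ and $k$. Therefore
\begin{equation}\label{two}
u(x,w_x,w,t)\le0\le u(x,-w_x,-w,t)\quad\text{for $a\le x\le1$ and small }t.
\end{equation}

\noindent\textbf{Step 4. The two points.}
Near $x_0$ we have $0<1-x<x-a$. So, as $t\to0$ and uniformly near $x_0$,
\[
H\asymp t^{9/2}e^{-(1-x)^2/4t},\qquad H_x\asymp t^{7/2}e^{-(1-x)^2/4t}.
\]
Thus $w_x<0$, $w_x\to0$ and $w/w_x\to0$. By the intermediate value theorem there is $x_t\to x_0$ with
\[
x_0-x_t=\lambda\big(|w_x(x_0,t)|+|w_x(x_t,t)|\big).
\]
By \eqref{two}, the points $P_t^-=\gamma(x_t,t)$ and $P_t^+=(x_0,-w_x(x_0,t),-w(x_0,t))$ have the required properties.
\end{proof}

\subsection{Retrograde segments}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that $\Gamma_0$ has a retrograde segment and also a Lipschitz evolution. We may assume that the segment runs along $\ell$ from $x=-1$ to $x=1$, and that the field $V$ of Definition \ref{def lip} points outward along it.

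For small $t$, the functions $u$ and $s-f$ have the same sign in the collar. Since $f$ is Lipschitz, there is $\ep_0>0$ with the following property: near any $q\in\ell$, the function $s-f$ increases strictly in every direction within $2\ep_0$ of $V(q)$.

Write $V=(V^x,V^y,V^z)$ along $\ell$. The endpoints are characteristic points, negative and positive respectively, so $V^z(-1)<0<V^z(1)$. Choose a small $\ep\in(0,\ep_0)$ with $\ep\ne V^z(0)$. There is $x_0\in(-1,1)\setminus\{0\}$ with $V^z(x_0)=\ep$. Put $e=(V^x(x_0),V^y(x_0),0)$. For small $\ep$ this vector points outward, so $V^y(x_0)<0$. Applying $(x,y,z)\mapsto(-x,y,-z)$ if necessary, which preserves all these properties of $\ell$ and $e$, we may assume that $x_0>0$.

Proposition \ref{reverse} gives points $P_t^\pm\to(x_0,0,0)$ such that $P_t^--P_t^+$ is a positive multiple of $e+o(1)$. Hence $s-f$ is strictly larger at $P_t^-$ than at $P_t^+$. This contradicts $u(P_t^-,t)\le0\le u(P_t^+,t)$.
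\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A closed real analytic surface contains no segment, since it would contain the whole line. Such surfaces are $C^\infty$-dense. On a smooth convex surface the tangent plane is constant along any segment, so a horizontal segment cannot have two characteristic endpoints. If $\kappa_H>0$, no characteristic curve is straight. The condition in Lemma \ref{lem contact} is open in $C^2$, because $\cS$ is the zero set of $D^2u_0[\Xi,\Xi]$ in $\Gamma_0$.

Finally, $\{(x^2-1)y+xz=0\}$ is a smooth surface near $\ell$, on which the interior of $\ell$ is a retrograde segment. A thin disc around $\ell$ in this surface can be completed to a smooth embedded sphere.
\end{proof}

\begin{rmk}\label{rmk C1}
In Theorem \ref{main}, Lipschitz cannot be replaced by $C^1$. Make a $C^1$-small smooth change of the Kor\'anyi sphere through $(0,0,1)$, so that near this point it coincides with $p_3=1+p_1p_2$. The new surface is still transverse to the generator $V_{2p_3}$ of the dilations. By Lemma \ref{lem contact} it has no retrograde segment, so it has a Lipschitz evolution. On the line $p_2=0$, $p_3=1$, a straight characteristic curve enters the positive point $(0,0,1)$. By Proposition \ref{reverse}, $f$ is not $C^1$ near $(x,0)$ for a whole interval of noncharacteristic points $x$ on this curve.
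\end{rmk}

\end{document}
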